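\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fractional powers of the resolvent]
{Fractional powers of the resolvent and growth of Kreiss bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Cuny, Eisner and Lin, and independently Bonilla and M\"uller, proved
that $\|T^n\|=O(n/\sqrt{\log n})$ for every Kreiss bounded operator $T$ on a
Hilbert space. We give a short proof, which applies Parseval's identity to the
single function $(I-zT)^{-\eps}x$ and integrates the resulting inequality. It
uses no adjoint, no decomposition of the orbit into blocks and no iteration,
and it leads directly to Arnold's stronger estimate $\|T^n\|=O(n^{1-\delta})$.
We also shorten the proofs of the companion estimates for absolutely Ces\`aro
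bounded and for strongly Kreiss bounded operators.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

If the ergodic averages $\frac1n\sum_{k=1}^nT^kx$ of an operator $T$ converge,
then $T^nx/n\to0$. This is one reason to look for conditions, weaker than
power-boundedness, under which $\|T^n\|$ grows sublinearly. Cohen, Cuny, Eisner
and Lin \cite{CCEL}, building on Berm\'udez et al.\ \cite{BBMP}, obtained
growth rates in Hilbert space under three such conditions. Our aim is a simpler
proof of their main estimate \cite[Theorem 4.1]{CCEL}, which concerns the
weakest of the three.

\subsection{The Kreiss resolvent condition}

A bounded operator $T$ on a complex Banach space is {\it Kreiss bounded} if its
spectrum lies in the closed unit disk and
$\|(\lambda I-T)^{-1}\|\le K/(|\lambda|-1)$ for $|\lambda|>1$. With
$z=1/\lambda$ the inequality reads
\begin{equation}\label{KB}
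\|(I-zT)^{-1}\|\le\frac K{1-|z|}\qquad |z|<1 .
\end{equation}
Throughout, $K\ge1$ is the least such constant. In a general Banach space
\eqref{KB} gives $\|T^n\|=O(n)$ \cite{LN}, and an example of Shields \cite{Sh}
attains this rate.

In Hilbert space, the bound $O(n/\sqrt{\log n})$ was proved in \cite{CCEL}, and
independently by Bonilla and M\"uller \cite{BM}. Arnold \cite{Ar} improved it
to $O(n^{1-\delta})$, with $\delta>0$ depending on $K$. Coine, Laforge and
Ricard \cite[Section 3.1]{CLR} then gave a short proof of Arnold's bound. By
the examples in \cite{STW} and \cite{BM}, no $\delta>0$ works for all $K$.

These four proofs have three stages in common. One first shows that
$\sum_{k\le n}\|T^kx\|^2=O(n^2)\|x\|^2$. One then compares the end of the orbit
$x,Tx,\dots,T^nx$ with an earlier block of it, by means of $T^*$ in
\cite{CCEL}, \cite{BM}, and of a convolution estimate in \cite{Ar}, \cite{CLR}.
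Finally, the comparison is summed or iterated over about $\log n$ block
lengths.

The proof below replaces all three stages by one differential inequality. The
device comes from the theory of univalent functions, where the integral means
of a small power of the derivative are estimated in this way; see Clunie and
Pommerenke \cite{CP} and \cite[Chapter 8]{Po}. Our contribution is to apply it
to the resolvent, which we have not seen done before.

\subsection{Two stronger conditions}

The operator $T$ is {\it absolutely Ces\`aro bounded} if for some $C\ge1$
\begin{equation}\label{ACB}
\sum_{k=0}^{n-1}\|T^kx\|\le Cn\|x\|\qquad\text{for all $x$ and all $n\ge1$}.
\end{equation}
It is {\it strongly Kreiss bounded} if its spectrum lies in the closed unit
disk and for some $C\ge1$
\begin{equation}\label{SKB}
\|(\lambda I-T)^{-j}\|\le\frac C{(|\lambda|-1)^j}\qquad |\lambda|>1,\quad j\ge0 .
\end{equation}
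In Hilbert space these conditions give the rates $O(n^{1/2-\delta})$ and
$O((\log n)^\kappa)$ respectively \cite[Theorems 4.4 and 4.5]{CCEL}.

\subsection{Overview}

In Section 2 we prove the main result, Theorem \ref{main}. The proof is
self-contained, and nothing that follows it is needed for the bound
$O(n/\sqrt{\log n})$. A corollary expresses the exponent in terms of $K$. In
Section 3 we treat conditions \eqref{ACB} and \eqref{SKB}, by shortened forms
of the arguments of \cite{CCEL}. Section 4 contains two problems. From now on
$H$ is a complex Hilbert space.

\section{Kreiss boundedness and growth of powers}

If $T$ satisfies \eqref{KB}, then there is $L\ge1$, for instance
$L=\max\{1,2K\|T\|\}$, such that
\begin{equation}\label{L}
\|T(I-zT)^{-1}\|\le\frac L{1-|z|^2}\qquad |z|<1 .
\end{equation}

\begin{theo}\label{main}
Let $T$ on $H$ be Kreiss bounded, let $L\ge1$ satisfy \eqref{L}, and put
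$\eps=1/L^2$. Then
$$
\|T^n\|\le\frac{\sqrt\e}{\eps}\,(n+1)^{1-\eps/2}\qquad n\ge1 .
$$
In particular, $\|T^n\|=O(n/\sqrt{\log n})$.
\end{theo}

\begin{proof}
Write $g(z)=(1-z)^{-\eps}=\sum_{n\ge0}c_nz^n$. Since $0<\eps\le1$, we have
$1+\eps/k\ge(1+1/k)^\eps$, so for $n\ge1$
\begin{equation}\label{cn}
c_n=\frac\eps n\prod_{k=1}^{n-1}\Big(1+\frac\eps k\Big)
\ge\eps\,n^{\eps-1}\ge\eps\,(n+1)^{\eps-1}.
\end{equation}
Fix $x\in H$, and for $|z|<1$ and $0\le t<1$ put
$$
f(z)=\sum_{n\ge0}c_nz^nT^nx,\qquad F(t)=\sum_{n\ge0}c_n^2\|T^nx\|^2t^n .
$$
Both series converge, because $T$ has spectral radius at most $1$. The power
series identity $(1-z)g'=\eps g$ gives $(I-zT)f'(z)=\eps Tf(z)$. Hence, by
\eqref{L} and $\eps^2L^2=\eps$,
$$
\|f'(z)\|^2\le\frac{\eps}{(1-|z|^2)^2}\,\|f(z)\|^2 .
$$
Average over the circle $|z|^2=t$. By Parseval's identity,
\begin{equation}\label{ode}
\big(tF'(t)\big)'=\sum_{n\ge1}n^2c_n^2\|T^nx\|^2t^{n-1}
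\le\frac{\eps}{(1-t)^2}\,F(t).
\end{equation}
Since $F$ is non-decreasing, integration from $0$ to $t$ yields
$$
tF'(t)\le\eps F(t)\int_0^t\frac{ds}{(1-s)^2}=\frac{\eps t}{1-t}\,F(t).
$$
This says that $(1-t)^\eps F(t)$ is non-increasing, so
\begin{equation}\label{F}
F(t)\le(1-t)^{-\eps}\|x\|^2 .
\end{equation}
Take $t=n/(n+1)$, for which $t^n\ge1/\e$, and keep only the $n$th term of $F$.
We get $c_n^2\|T^nx\|^2\le\e\,(n+1)^\eps\|x\|^2$, and \eqref{cn} completes the
proof.
\end{proof}

{\bf Remark.} The choice of $\eps$ has a simple explanation. For an arbitrary
$\eps\in(0,1]$ the same computation bounds $\|T^n\|$ by a multiple of
$n^{1-\eps+\eps^2L^2/2}$. The gain from the coefficients $c_n$ is linear in
$\eps$, and the loss from the growth of $F$ is quadratic. Thus the gain
prevails for small $\eps$.
\medskip

The gain in the exponent can be doubled by using also $T^*$. Put
$$
Q_n(T):=\sup_{\|x\|=1}\Big(\frac1{n+1}\sum_{k=0}^n\|T^kx\|^2\Big)^{1/2}.
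$$
The Cauchy--Schwarz inequality, applied to
$(n+1)\langle T^nx,y\rangle=\sum_{k=0}^n\langle T^{n-k}x,T^{*k}y\rangle$, gives
\begin{equation}\label{dual}
\|T^n\|\le Q_n(T)\,Q_n(T^*).
\end{equation}
This argument is used in \cite{CCEL}, where the idea is attributed to Zwart.

\begin{cor}\label{explicit}
Let $T$ on $H$ be Kreiss bounded, and put $\eps=1/(36K^2)$. Then for $n\ge1$
$$
Q_n(T)\le\frac{\sqrt\e}\eps\,(n+1)^{(1-\eps)/2}
\qquad\text{and}\qquad
\|T^n\|\le\frac\e{\eps^2}\,(n+1)^{1-\eps}.
$$
\end{cor}

\begin{proof}
Since $zT(I-zT)^{-1}=(I-zT)^{-1}-I$, for $|z|=r\in(0,1)$ we have
\begin{equation}\label{LK}
(1-r^2)\|T(I-zT)^{-1}\|\le\frac{1+r}r\,(K+1-r).
\end{equation}
For $r\ge\frac12$ the right hand side is at most $9K/2$. In particular
$\|T(I-zT)^{-1}\|\le6K$ on the circle $|z|=\frac12$, and so also inside it, by
the maximum principle. Thus \eqref{L} holds with $L=6K$.

Take again $t=n/(n+1)$ in \eqref{F}, and keep all the terms of index $k\le n$.
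Since $c_k^2t^k$ is non-increasing in $k$, we obtain
$c_n^2\sum_{k=0}^n\|T^kx\|^2\le\e\,(n+1)^\eps\|x\|^2$. With \eqref{cn} this
proves the first estimate. The second follows from \eqref{dual}, because $T^*$
satisfies \eqref{KB} with the same $K$.
\end{proof}

{\bf Remarks.} 1. The exponent in \cite{Ar} is $1-\delta$ with
$\delta=\frac12\log_2\big(1+(2\e K)^{-2}\big)<1/(40K^2)$. Hence Corollary
\ref{explicit} contains Arnold's estimate for operators on Hilbert spaces. We
do not address the results of \cite{Ar} and \cite{CLR} on semigroups or on
other spaces.

2. In fact $\|T^n\|=O(n^{1-1/(4K^2)})$. The left hand side of \eqref{LK} is at
most $2K+O(1-r^2)$, uniformly in the disk. So for $\eps=1/(4K^2)$ the
inequality \eqref{ode} holds with an additional term $AF(t)/(1-t)$, where $A$
depends only on $K$. For $x\ne0$, integration now gives
$$
\frac{F'(t)}{F(t)}\le\frac\eps{1-t}+\frac At\log\frac1{1-t}.
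$$
The last term is integrable on $(0,1)$. Therefore \eqref{F} holds up to a
factor depending only on $K$, and we conclude as in the corollary.

\section{Absolute Ces\`aro boundedness and strong Kreiss boundedness}

Both proofs in this section follow the plan of \cite{CCEL}. A function of
$\gamma T$ is applied to a trigonometric polynomial in $\gamma$, $|\gamma|=1$,
built from the orbit of $x$, and Fourier coefficients are compared.

\begin{theo}\label{acb}
Let $T$ on $H$ satisfy \eqref{ACB}. Then $\sup_nQ_n(T)\le8C^2$, so $T$ is
Ces\`aro square bounded. Moreover, $\|T^n\|=O(n^{1/2-\delta})$ with
$\delta=1/(72C^2)$.
\end{theo}

\begin{proof}
Fix a unit vector $x$ and $m\ge1$. By \eqref{ACB}, the set
$E=\{0\le k<m:\|T^kx\|\le2C\}$ has at least $m/2$ elements. Put
$$
v(\gamma)=\sum_{k\in E}\gamma^kT^kx,\qquad
w(\gamma)=\sum_{j=0}^{2m-1}\gamma^jT^jv(\gamma).
$$
Then $\|w(\gamma)\|\le2mC\|v(\gamma)\|$, and for $m\le i<2m$ the coefficient of
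$\gamma^i$ in $w$ is $|E|\,T^ix$. By Parseval's identity,
$$
\sum_{i=m}^{2m-1}\|T^ix\|^2\le\frac{(2mC)^2(2C)^2|E|}{|E|^2}\le32C^4m .
$$
Summing over those $m\le n$ which are powers of $2$, we obtain
$\sum_{i=0}^n\|T^ix\|^2\le1+64C^4n$. Hence $Q_n(T)\le8C^2$.

By \eqref{ACB} the spectral radius of $T$ is at most $1$, and for $|z|=r<1$
$$
\|(I-zT)^{-1}x\|\le\sum_{k\ge0}r^k\|T^kx\|
=(1-r)\sum_{n\ge0}r^n\sum_{k=0}^n\|T^kx\|\le\frac C{1-r}.
$$
Thus $T$ and $T^*$ are Kreiss bounded with $K\le C$. Corollary \ref{explicit}
gives $Q_n(T^*)=O(n^{1/2-\delta})$, and we apply \eqref{dual}.
\end{proof}

{\bf Remark.} The theorem holds in a real Hilbert space with $\sqrt2\,C$ in
place of $C$, since the complexification of $T$ satisfies \eqref{ACB} with that
constant.

\begin{theo}\label{skb}
Let $T$ on $H$ satisfy \eqref{SKB}. Then $\|T^n\|=O((\log n)^\kappa)$ with
$\kappa=\log_2(16C^2)$.
\end{theo}

\begin{proof}
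Fix a unit vector $x$ and put $S(n)=\frac1n\sum_{k=0}^{n-1}\|T^kx\|^2$. We
claim that if $m$ is a positive integer and $N=3m$, then
\begin{equation}\label{step}
S(n)\le16C^2S(N)\qquad\text{for } N\le n\le N^2/36 .
\end{equation}
Let $j$ be an integer with $0\le j\le N^2/36=m^2/4$. Then $(2-z)^{-j}$ is the
generating function of a sum $X$ of $j$ independent geometric random variables,
each of mean $1$ and variance $2$. By Chebyshev's inequality,
$\mathbb P(|X-j|\le m)\ge1-2j/m^2\ge\frac12$. We have
$$
(2I-\gamma T)^{-j}\sum_{k=0}^{N-1}\gamma^kT^kx
=\sum_{i\ge0}\mathbb P(0\le i-X<3m)\,\gamma^iT^ix ,
$$
and the probability on the right is at least $\frac12$ when $j+m\le i<j+2m$.
Since $\|(2I-\gamma T)^{-j}\|\le C$ by \eqref{SKB}, Parseval's identity yields
$$
\sum_{j+m\le i<j+2m}\|T^ix\|^2\le4C^2N\,S(N).
$$
The same bound is obvious for the block $0\le i<m$. Taking this block and then
$j=0,m,2m,\dots$, we cover $[0,n)$ by $\lceil n/m\rceil\le4n/N$ blocks, using
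only values $j<n$. This proves \eqref{step}.

The integers $N_l=36\cdot2^{2^l}$ satisfy $N_0=72$ and $N_{l+1}=N_l^2/36$. If
$N_l\le n\le N_{l+1}$, then $2^l\le\log_2n$, and \eqref{step} gives
$$
S(n)\le(16C^2)^{l+1}S(72)\le16C^2(\log_2n)^\kappa\max_{0\le k<72}\|T^k\|^2 .
$$
Hence $Q_n(T)=O((\log n)^{\kappa/2})$. The adjoint $T^*$ also satisfies
\eqref{SKB}, so \eqref{dual} completes the proof.
\end{proof}

{\bf Remark.} The proof in \cite{CCEL}, like its extension to positive
operators on $L^p$ in \cite{Ar2}, uses Nevanlinna's characterization of
\eqref{SKB} by the growth of $\e^{zT}$, Stirling's formula, an initial
polynomial bound and a repeated improvement of its exponent. Here these are
replaced by Chebyshev's inequality and the recursion \eqref{step}.

\section{Problems}

1. Let $\alpha(K)$ be the infimum of those $\alpha$ for which
$\|T^n\|=O(n^\alpha)$ for every Hilbert space operator with Kreiss constant at
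most $K$. Section 2 gives $\alpha(K)\le1-1/(4K^2)$, and $\alpha(K)\to1$ as
$K\to\infty$ by \cite{STW}, \cite{BM}. What is the exact value of $\alpha(K)$?
\smallskip

2. By \cite[Proposition 4.9]{CCEL}, the exponent $\kappa$ in Theorem \ref{skb}
cannot be chosen independently of $C$. What is the best exponent for a
given $C$?

\end{document}
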